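\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\foid}{\textup{FO(ID)}}
\newcommand{\scinf}{\ensuremath{\mathrm{SC}^{\infty}_{\mathrm{FO(ID)}}}}
\newcommand{\true}{\mathbf{t}}
\newcommand{\false}{\mathbf{f}}
\newcommand{\unknown}{\mathbf{u}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\leqp}{\leq_{\mathrm{p}}}
\newcommand{\defrul}{\forall \bar{x}: P(\bar{t}) \leftarrow \varphi}

\title{A Direct Completeness Proof for the Infinitary Sequent Calculus
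for Non-Monotone Inductive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \foid{} lets first-order theories contain inductive definitions
with unrestricted negation, read under the well-founded semantics.
Van den Eede recently gave an infinitary sequent calculus \scinf{} for this
logic and proved it complete. His proof converts a failed proof search into
a family of justifications, and then appeals to the theorem that
justifications characterize the well-founded semantics.
In this paper, we prove the same completeness theorem directly from the
definition of the semantics. The justifications and the characterization
theorem are replaced by one short argument about unfounded sets.
The proof also shows that cut is eliminable for all total definitions, and
hence for all stratified ones, which Van den Eede left open.
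\end{abstract}

\section{Introduction}\label{sec:introduction}

\subsection{Non-Monotone Inductive Definitions}

Many inductive definitions add an object to a set because some other object
is absent from it. For instance, zero is even, and the successor of a natural
number is even if that number is not. The logic \foid{} \cite{DT08} admits such
\emph{non-monotone} definitions without syntactic restrictions. It gives them
meaning through the \emph{well-founded semantics} \cite{GRS91,DV07,DV14}, in
which all defined atoms start out unknown and are gradually decided. An atom
becomes true when one of its rules has a true body. A set of atoms becomes
false when it is \emph{unfounded}, i.e., when making its members false
falsifies all their bodies. Some atoms may never be decided, as happens for
$\{P \leftarrow \lnot P\}$. Definitions for which this cannot happen are called
\emph{total}.

\subsection{Completeness Proofs for Infinite Descent}

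Brotherston and Simpson \cite{BS11} formalized infinite descent for positive
definitions by means of infinite proof trees, in which every infinite branch
must carry an \emph{infinitely progressing trace}. They proved cut-free
completeness by building an exhaustive search tree and extracting a term model
from a branch without such a trace. For non-monotone definitions, Van den Eede
and Denecker \cite{VD26} developed a finitary calculus, and Van den Eede
\cite{V26} introduced the infinitary calculus \scinf{} and showed it to be sound
and complete.

To our knowledge, the completeness proof in \cite{V26} is the only one so far.
It adds cuts to the search tree and proves a truth lemma for a two-valued term
model. The main difficulty is to show that this structure is the well-founded
model of the definition. To this end, the proof builds an infinite tree, called
a \emph{justification}, for every fact of the term model, along with a trace for
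every branch of that tree. It then invokes the characterization of the
well-founded semantics by justifications \cite[Theorem~6.5.12]{M22}.

We keep the search tree and the domain of terms, but read off only the
\emph{non-defined} symbols from a branch. The defined predicates are interpreted
by the well-founded model itself. If that model disagrees with a formula on the
branch, we follow the disagreement upwards, and this produces a trace. An
unfounded set shows that the trace can always be steered to another progression
point.

Several of the ingredients are old. Unfounded sets are due to Van Gelder, Ross
and Schlipf \cite{GRS91}, and Hou and Denecker \cite{HD09} used them in an
earlier calculus for \foid{}. Our Lemma~\ref{lem:wf}(c) is a form of the familiar
fact that well-founded models are unfounded-free (cf.\ \cite{LRS97}). Following
a disputed formula through its unfoldings is the idea behind game semantics for
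well-founded negation \cite{GRW08}, and the three-valued reading of cut-free
provability goes back to Sch\"utte \cite{S60} and Girard \cite{G87}. Our proofs
do not rely on results from these works.

\subsection{Contributions}

\begin{itemize}
\item We give a short, self-contained proof that \scinf{} is complete, for
arbitrary definitions and in the presence of function symbols and equality.
\item We show that the same argument characterizes cut-free provability. In
particular, it yields cut-elimination for total definitions. In \cite{V26}, this
is obtained for positive definitions and left open for stratified and total
ones.
\end{itemize}

\subsection{Overview}

Sections~\ref{sec:foid} and~\ref{sec:calculus} recall the logic and the calculus.
Section~\ref{sec:completeness} proves completeness,
Section~\ref{sec:cut} treats cut-elimination, and
Section~\ref{sec:conclusion} concludes. Soundness, which plays no role in the
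completeness proof, is proved in Appendix~\ref{app:soundness}.

\section{FO(ID)}\label{sec:foid}

The definitions in this section follow \cite{DT08,DV14,V26}.

\subsection{Syntax}

\emph{Formulae} are first-order formulae, built from the atoms $P(\bar t)$,
$t=s$, $\top$ and $\bot$ with $\lnot$, $\land$, $\lor$, $\Rightarrow$, $\forall$
and $\exists$. Nullary function symbols, called \emph{object symbols}, serve both
as constants and as variables. We identify expressions that differ by a renaming
of bound symbols. Substitutions are simultaneous and avoid capture.

\begin{definition}
A \emph{definition} $\Phi$ is a finite set of \emph{rules} $\defrul$, where the
\emph{body} $\varphi$ is any formula. The predicates $P$ heading these rules are
\emph{defined}, and so are the atoms formed with them. The remaining symbols of
$\Phi$ are its \emph{parameters}.
\end{definition}

\subsection{Well-Founded Semantics}

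A \emph{three-valued structure} interprets function symbols and equality
classically, and predicates as maps into the ordered set
$\false < \unknown < \true$ (false, unknown, true). Formulae are evaluated by
Kleene's rules: $\land$ and $\forall$ take minima, $\lor$ and $\exists$ take
maxima, $\lnot$ exchanges $\true$ and $\false$, and $\varphi\Rightarrow\psi$ is
read as $\lnot\varphi\lor\psi$. We write $\fA \leqp \fB$ if $\fB$ arises from
$\fA$ by changing some (possibly no) values $\unknown$ to $\true$ or $\false$.
Evaluation is \emph{monotone}: if $\fA\leqp\fB$, then a formula that is true or
false in $\fA$ has the same value in $\fB$.

Fix a definition $\Phi$. A \emph{context} is a two-valued structure $\cO$ that
interprets the parameters of $\Phi$, and possibly other symbols, but no defined
predicate. A \emph{domain atom} $A = P(\bar a)$ consists of a defined predicate
and a matching tuple of domain elements. The value of its body in a three-valued
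expansion $\fA$ of $\cO$ is
\[
\varphi_A^{\fA} = \max \bigl\{ \varphi^{\fA[\bar x:\bar d]} \bigm|
(\defrul) \in \Phi \text{ and } \bar t^{\,\cO[\bar x:\bar d]} = \bar a \bigr\},
\]
where $\bar d$ ranges over tuples of domain elements and
$\max\emptyset=\false$. This value is also monotone in $\fA$. For a set $U$ of
domain atoms, $\fA[U:v]$ is obtained from $\fA$ by giving every member of $U$ the
value $v$, whatever its previous value.

\begin{definition}
Let $U$ be a non-empty set of domain atoms that are unknown in $\fA$. Then
\begin{itemize}
\item $\fA[U:\true]$ is a \emph{refinement} of $\fA$ if
$\varphi_A^{\fA}=\true$ for all $A\in U$;
\item $\fA[U:\false]$ is a \emph{refinement} of $\fA$ if
$\varphi_A^{\fA[U:\false]}=\false$ for all $A\in U$.
\end{itemize}
A \emph{well-founded induction} in $\cO$ is a sequence
$(\fA_\alpha)_{\alpha\leq\beta}$ of expansions of $\cO$ that starts with all
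domain atoms unknown, takes a refinement at each successor, and takes the
$\leqp$-supremum at each limit ordinal. It is \emph{terminal} if $\fA_\beta$ has
no refinement. In that case, $\fA_\beta$ is the \emph{well-founded model} of
$\Phi$ in $\cO$.
\end{definition}

Terminal inductions exist, because every refinement decides a new atom. They all
end in the same structure \cite{DV07,DV14}, which justifies the terminology. The
next lemma contains all that we need to know about this structure.

\begin{lemma}\label{lem:wf}
Let $(\fA_\alpha)_{\alpha\leq\beta}$ be a terminal well-founded induction, and
let $\cW=\fA_\beta$.
\begin{enumerate}
\item If a domain atom $A$ is false in $\fA_\alpha$, then
$\varphi_A^{\fA_\alpha}=\false$.
\item If $\varphi_A^{\cW}=\true$, then $A$ is true in $\cW$.
\item Let $U$ be any set of domain atoms and $\fB=\cW[U:\false]$. If
$\varphi_A^{\fB}=\false$ for all $A\in U$, then $\fB=\cW$.
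\end{enumerate}
\end{lemma}

\begin{proof}
(a) The body of $A$ is false at the stage where $A$ becomes false, and stays so
by monotonicity.

(b) By (a), $A$ is not false in $\cW$. If it were unknown, $\cW[\{A\}:\true]$
would refine $\cW$.

(c) Suppose that some member of $U$ is true in $\cW$, and consider the first
step, from $\fA_\alpha$ to $\fA_{\alpha+1}$, that makes some $A\in U$ true. Then
$\varphi_A^{\fA_\alpha}=\true$. As $\fA_\alpha\leqp\cW$ and no member of $U$ is
true in $\fA_\alpha$, we have $\fA_\alpha\leqp\fB$. Hence
$\varphi_A^{\fB}=\true$, a contradiction. So $\fB$ differs from $\cW$ exactly on
the members of $U$ that are unknown in $\cW$. If there were any, $\fB$ would
refine $\cW$.
\end{proof}

\section{The Infinitary Sequent Calculus}\label{sec:calculus}

We recall \scinf{} from \cite{V26}. A \emph{sequent} $\Phi,\Gamma\vdash\Delta$
consists of a definition $\Phi$ and finite sets of formulae $\Gamma$ and
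$\Delta$. A \emph{partial countermodel} of it is a well-founded model of $\Phi$,
in some context, in which all of $\Gamma$ is true and all of $\Delta$ is false. A
\emph{countermodel} is a two-valued partial countermodel, and a sequent is
\emph{valid} if it has no countermodel.

Figure~\ref{fig:rules} lists the inference rules. In the rules for connectives,
quantifiers and defined atoms, the formula displayed in the conclusion is
\emph{active}, and those displayed in the premises are \emph{auxiliary}. The
members of $\Gamma$ and $\Delta$ are \emph{side formulae}. Since sequents consist
of sets, the active formula may also be present as a side formula, in which case
the premises retain it.

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{\Gamma\vdash\Delta}\,(\mathrm{ax})\quad
\text{if } \Gamma\cap\Delta\neq\emptyset,\ \bot\in\Gamma \text{ or } \top\in\Delta
\qquad
\frac{\Gamma'\vdash\Delta'}{\Gamma\vdash\Delta}\,(\mathrm{wk})\quad
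\text{if } \Gamma'\subseteq\Gamma,\ \Delta'\subseteq\Delta
\\[5pt]
\frac{\Gamma\vdash\Delta}{\Gamma[t/x]\vdash\Delta[t/x]}\,(\mathrm{subst})
\qquad
\frac{\Gamma\vdash\varphi,\Delta\quad\Gamma,\varphi\vdash\Delta}
     {\Gamma\vdash\Delta}\,(\mathrm{cut})
\\[5pt]
\frac{\Gamma[s/x,t/y]\vdash\Delta[s/x,t/y]}
     {\Gamma[t/x,s/y],t=s\vdash\Delta[t/x,s/y]}\,({=}\mathrm{L})
\qquad
\frac{}{\Gamma\vdash t=t,\Delta}\,({=}\mathrm{R})
\\[5pt]
\frac{\Gamma\vdash\varphi,\Delta}{\Gamma,\lnot\varphi\vdash\Delta}\,(\lnot\mathrm{L})
\qquad
\frac{\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\lnot\varphi,\Delta}\,(\lnot\mathrm{R})
\\[5pt]
\frac{\Gamma,\varphi,\psi\vdash\Delta}
     {\Gamma,\varphi\land\psi\vdash\Delta}\,({\land}\mathrm{L})
\qquad
\frac{\Gamma\vdash\varphi,\psi,\Delta}
     {\Gamma\vdash\varphi\lor\psi,\Delta}\,({\lor}\mathrm{R})
\qquad
\frac{\Gamma,\varphi\vdash\psi,\Delta}
     {\Gamma\vdash\varphi\Rightarrow\psi,\Delta}\,({\Rightarrow}\mathrm{R})
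\\[5pt]
\frac{\Gamma\vdash\varphi,\Delta\quad\Gamma\vdash\psi,\Delta}
     {\Gamma\vdash\varphi\land\psi,\Delta}\,({\land}\mathrm{R})
\quad
\frac{\Gamma,\varphi\vdash\Delta\quad\Gamma,\psi\vdash\Delta}
     {\Gamma,\varphi\lor\psi\vdash\Delta}\,({\lor}\mathrm{L})
\quad
\frac{\Gamma\vdash\varphi,\Delta\quad\Gamma,\psi\vdash\Delta}
     {\Gamma,\varphi\Rightarrow\psi\vdash\Delta}\,({\Rightarrow}\mathrm{L})
\\[5pt]
\frac{\Gamma,\varphi[t/x]\vdash\Delta}
     {\Gamma,\forall x:\varphi\vdash\Delta}\,(\forall\mathrm{L})
\qquad
\frac{\Gamma\vdash\varphi[y/x],\Delta}
     {\Gamma\vdash\forall x:\varphi,\Delta}\,(\forall\mathrm{R})
\\[5pt]
\frac{\Gamma,\varphi[y/x]\vdash\Delta}
     {\Gamma,\exists x:\varphi\vdash\Delta}\,(\exists\mathrm{L})
\qquad
\frac{\Gamma\vdash\varphi[t/x],\Delta}
     {\Gamma\vdash\exists x:\varphi,\Delta}\,(\exists\mathrm{R})
\\[5pt]
\frac{\cdots\quad
      \Gamma,\bar v=\bar t[\bar y/\bar x],\varphi[\bar y/\bar x]\vdash\Delta
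      \quad\cdots}
     {\Gamma,P(\bar v)\vdash\Delta}\,(\mathrm{case})
\qquad
\frac{\Gamma\vdash\varphi[\bar s/\bar x],\Delta}
     {\Gamma\vdash P(\bar t[\bar s/\bar x]),\Delta}\,(\mathrm{def\ R})
\end{gather*}
\caption{The rules of \scinf{}. Every sequent also has $\Phi$ on its left, where
it is subject to the substitutions in (subst) and ($=$L). In (def~R), $\defrul$
is a rule of $\Phi$ and $\bar s$ is a tuple of terms (see
Remark~\ref{rem:objects}). The rule (case) has one premise for each rule
$\defrul$ for the defined predicate $P$, with one equation per argument of $P$.
The symbols $y$ and $\bar y$ in ($\forall$R), ($\exists$L) and (case) are
\emph{fresh}: they are distinct and not free in the conclusion.}
\label{fig:rules}
\end{figure}

\begin{definition}\label{def:trace}
A \emph{pre-proof} is a possibly infinite tree of sequents in which every node
is inferred from its children by a specified instance of a rule. A \emph{trace}
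along a path $(n_i)_i$ selects a formula $\tau_i$ in the sequent at each $n_i$,
such that each step has one of the following forms, depending on the rule at
$n_i$:
\begin{itemize}
\item for (subst), $\tau_i=\tau_{i+1}[t/x]$;
\item for ($=$L), $\tau_i=\chi[t/x,s/y]$ and $\tau_{i+1}=\chi[s/x,t/y]$ for some
$\chi$, $x$ and $y$;
\item for the other rules, either $\tau_i=\tau_{i+1}$ is a side formula, or
$\tau_i$ is active and $\tau_{i+1}$ is auxiliary.\footnote{Thus a trace may stay
on a retained copy of the active formula. The completeness proof in \cite{V26}
uses traces in the same way: they stay on $\forall x:\psi$ until ($\forall$L) is
applied with the desired term.}
\end{itemize}
A step from the active formula of (case) to an auxiliary formula is a
\emph{progression point}. A pre-proof is a \emph{proof} if every infinite branch
has a tail with an \emph{infinitely progressing} trace, i.e., one with infinitely
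many progression points.
\end{definition}

\section{Completeness}\label{sec:completeness}

\begin{theorem}[Completeness, Van den Eede \cite{V26}]\label{thm:completeness}
Every valid sequent has an \scinf-proof.
\end{theorem}

The proof has three steps:
\begin{itemize}
\item As in \cite{BS11,V26}, we build a search tree by applying rules fairly.
\item From an infinite branch we obtain a context, and hence a well-founded
model $\cW$.
\item We show that the branch either agrees with $\cW$ or has an infinitely
progressing trace.
\end{itemize}
Fix a sequent $\cS$, say $\Phi,\Gamma_0\vdash\Delta_0$. All terms and formulae
in this section are over the symbols of $\cS$ and a countably infinite supply of
further object symbols.

\subsection{The Search Tree}

A \emph{task} is an instruction for applying a rule bottom-up while retaining all
formulae of the current sequent. There are three kinds.
\begin{itemize}
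\item \emph{Unfold} a given compound formula or defined atom on a given side,
using its introduction rule. The task specifies the term in ($\forall$L) and
($\exists$R), and the rule of $\Phi$ and the tuple $\bar s$ in (def~R). Fresh
symbols are chosen when the task is carried out. The task is applicable if the
formula is present on that side.
\item \emph{Rewrite} a given atom $\theta$ on a given side with a given equation
$t=s$: add to that side the atom obtained from $\theta$ by replacing one
specified occurrence of $t$ by $s$, or of $s$ by $t$. The task is applicable if
$\theta$ is present on that side and $t=s$ on the left. It is an instance of
($=$L): take $x,y$ fresh, and let $\Gamma\vdash\Delta$ be the current sequent
together with a copy of $\theta$ in which that occurrence is replaced by $x$ or
$y$, respectively. A trace may pass from $\theta$ to the new atom.
\item \emph{Cut} on a given defined atom. This task is always applicable.
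\end{itemize}
There are countably many tasks, so we can fix a sequence $(\xi_i)_{i\in\mathbb N}$
that lists each of them infinitely often.

\begin{definition}[Search Tree]
The \emph{search tree} is the following pre-proof with root $\cS$. A node at
depth $i$ is closed by (ax) or ($=$R) if possible. Otherwise, we carry out
$\xi_i$ if it is applicable, and repeat the sequent by (wk) if it is not.
\end{definition}

Fix an infinite branch of the search tree, with sequents
$\Phi,\Gamma_i\vdash\Delta_i$. The sets $\Gamma_i$ and $\Delta_i$ increase with
$i$. We call the members of their unions $\Gamma_\omega$ and $\Delta_\omega$
\emph{left} and \emph{right} formulae. As the branch is never closed,
\begin{equation}\label{eq:open}
\Gamma_\omega\cap\Delta_\omega=\emptyset,\qquad
\bot\notin\Gamma_\omega,\qquad
\top\notin\Delta_\omega,\qquad
(t=t)\notin\Delta_\omega \text{ for all } t.
\end{equation}
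An \emph{occurrence} is a pair $(i,\psi)$ with $\psi\in\Gamma_i\cup\Delta_i$. It
\emph{reaches} $(j,\chi)$, where $j\geq i$, if some trace
$(\tau_i,\dots,\tau_j)$ along the branch leads from $\psi$ to $\chi$. This
relation is reflexive and transitive. Since all formulae are retained and all
tasks recur, a trace can \emph{wait} on its current formula until any chosen task
is carried out, provided that the task is applicable somewhere on the branch.

\subsection{The Context of a Branch}

Write $u\sim v$ if the term $u$ can be turned into $v$ by finitely many
replacements of one side of an equation in $\Gamma_\omega$ by the other side.
This is a congruence on terms. By waiting for the corresponding rewrite tasks one
after the other, we obtain the following, where $Q$ is any predicate or equality:
\begin{equation}\label{eq:rewrite}
\text{if $\bar u\sim\bar v$, each occurrence of $Q(\bar u)$ reaches one of
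$Q(\bar v)$ on the same side.}
\end{equation}
Let $\cO$ be the context whose elements are the classes $[t]$ of terms under
$\sim$, in which $f^{\cO}([\bar t])=[f(\bar t)]$, and in which a non-defined
predicate $Q$ holds of $[\bar t]$ iff $Q(\bar t)\in\Gamma_\omega$. This is
well-defined by \eqref{eq:rewrite}, and every term $t$ has the value $[t]$.

We say that a defined atom $P(\bar v)$ \emph{denotes} the domain atom
$A=P([\bar v])$. As every element is the value of a term, every three-valued
expansion $\fB$ of $\cO$ satisfies
\begin{equation}\label{eq:body}
\varphi_A^{\fB}=\max\bigl\{\varphi[\bar s/\bar x]^{\fB}\bigm|
(\defrul)\in\Phi \text{ and } \bar t[\bar s/\bar x]\sim\bar v\bigr\}.
\end{equation}
A left formula is \emph{wrong} in $\fB$ if it is not true in $\fB$, and a right
formula is \emph{wrong} in $\fB$ if it is not false in $\fB$. We use the words
left, right and wrong for occurrences as well.

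\begin{lemma}\label{lem:steps}
Let $\fB$ be a three-valued expansion of $\cO$, and let ``wrong'' refer to $\fB$.
\begin{enumerate}
\item Every wrong occurrence reaches a wrong occurrence of a defined atom.
\item If $\varphi_A^{\fB}\neq\true$, then every left occurrence of an atom
denoting $A$ reaches a wrong occurrence by a trace with a progression point.
\item If $\varphi_A^{\fB}\neq\false$, then every right occurrence of an atom
denoting $A$ reaches a wrong occurrence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on the number of connectives and quantifiers. Only defined
atoms can be wrong atoms. Indeed, a true right equation $u=v$ would give
$(v=v)\in\Delta_\omega$ by \eqref{eq:rewrite}, contrary to \eqref{eq:open}, and
the other non-defined atoms are covered by \eqref{eq:open} and the definition of
$\cO$.

For a wrong compound formula, wait until it is unfolded. If the rule is
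($\forall$L) or ($\exists$R), choose the task whose term gives an instance that
is not true or not false, respectively. Such a term exists because every element
is the value of a term. For each of the other rules, Kleene's clauses show that
if no auxiliary formula of the premise on the branch were wrong, then the active
formula would not be wrong either. In both cases, the trace can move to a smaller
wrong formula.

(b) Let the atom be $P(\bar v)$, and wait until (case) is applied to it. The
branch enters a premise with $\bar v=\bar t[\bar y/\bar x]$ and
$\varphi[\bar y/\bar x]$ on the left. Then $\bar v\sim\bar t[\bar y/\bar x]$, so
$\varphi[\bar y/\bar x]$ is not true by \eqref{eq:body}. Moving to this formula is
a progression point.

(c) Let the atom be $P(\bar v)$. By \eqref{eq:body}, there are a rule $\defrul$
and terms $\bar s$ such that $\bar t[\bar s/\bar x]\sim\bar v$ and
$\varphi[\bar s/\bar x]$ is not false. Move to $P(\bar t[\bar s/\bar x])$ by
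\eqref{eq:rewrite}, wait for the matching instance of (def~R), and move to the
right formula $\varphi[\bar s/\bar x]$.
\end{proof}

\subsection{Finding an Infinitely Progressing Trace}

Let $\cW$ be the well-founded model of $\Phi$ in $\cO$. A trace that merely
follows formulae that are wrong in $\cW$ might unfold right atoms forever, and so
never progress. The following lemma, which is the core of the proof, shows that
this can be avoided.

\begin{lemma}\label{lem:key}
Every occurrence $o$ that is wrong in $\cW$ reaches a left occurrence of a
defined atom that is wrong in $\cW$.
\end{lemma}

\begin{proof}
Let $U$ be the set of domain atoms denoted by the right occurrences of defined
atoms that $o$ reaches, and let $\fB=\cW[U:\false]$.

First, $o$ reaches an occurrence that is wrong in $\fB$. If $\fB=\cW$, take $o$
itself. Otherwise, Lemma~\ref{lem:wf}(c) gives an $A\in U$ with
$\varphi_A^{\fB}\neq\false$, and Lemma~\ref{lem:steps}(c) applies.

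By Lemma~\ref{lem:steps}(a), $o$ therefore reaches an occurrence of a defined
atom $\theta$ that is wrong in $\fB$. If $\theta$ were a right atom, it would
denote a member of $U$ and thus be false in $\fB$. So $\theta$ is a left atom. By
\eqref{eq:open} and \eqref{eq:rewrite}, a left and a right atom never denote the
same domain atom. Hence $\theta$ denotes no member of $U$, and it has the same
value in $\cW$ as in $\fB$.
\end{proof}

\begin{example}
Let $\Phi=\{P\leftarrow P,\ P\leftarrow\lnot Q,\ Q\leftarrow Q\}$, so that $P$ is
true and $Q$ is false in $\cW$. In the search tree for $\Phi,Q\vdash P$, a trace
can unfold the wrong right atom $P$ into itself forever. The proof above takes
$U=\{P\}$. In $\cW[U:\false]$, the only wrong body of $P$ is $\lnot Q$, which
leads to the wrong left atom $Q$.
\end{example}

\begin{proposition}\label{prop:dichotomy}
If some occurrence is wrong in $\cW$, then a tail of the branch has an infinitely
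progressing trace.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, a wrong occurrence reaches a left occurrence of an atom
denoting some $A$ that is not true in $\cW$. Then $\varphi_A^{\cW}\neq\true$ by
Lemma~\ref{lem:wf}(b). By Lemma~\ref{lem:steps}(b), the trace continues through a
progression point to another occurrence that is wrong in $\cW$. Repeat this
forever and concatenate the traces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completeness}]
Suppose that the search tree for $\cS$ is not a proof. Take an infinite branch
without an infinitely progressing trace on any tail. By
Proposition~\ref{prop:dichotomy}, its model $\cW$ makes every left formula true
and every right formula false, so $\cW$ is a partial countermodel of $\cS$. The
cut tasks make every defined atom a left or a right formula, so $\cW$ is
two-valued. Hence $\cS$ is not valid.
\end{proof}

\begin{remark}\label{rem:objects}
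In \cite{V26}, (def~R) is stated for tuples $\bar s$ of object symbols, while the
search tree applies it to tuples of terms, as we do.
Theorem~\ref{thm:completeness} also holds for the narrower rule. To see this,
restrict the (def~R) tasks accordingly, and add tasks that cut on
$\exists x: x=t$ for each term $t$, with $x$ not in $t$. Such a formula cannot be
a right formula of an infinite branch, since ($\exists$R) would put $t=t$ in
$\Delta_\omega$. So it is a left formula, and ($\exists$L) provides an object
symbol $y\sim t$. Hence $\bar s$ can be taken to consist of object symbols in
Lemma~\ref{lem:steps}(c), the only place where (def~R) is needed.
\end{remark}

\section{Cut-Elimination}\label{sec:cut}

In the proof of Theorem~\ref{thm:completeness}, cuts served only to make $\cW$
two-valued. Leaving them out gives an exact description of cut-free provability
with the rules of Figure~\ref{fig:rules}.

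\begin{theorem}[Cut-Free Completeness]\label{thm:cut-free}
A sequent has a cut-free \scinf-proof iff it has no partial countermodel.
\end{theorem}

\begin{proof}
Build the search tree without cut tasks. The proof of
Proposition~\ref{prop:dichotomy} is unaffected, so either this tree is a proof or
one of its branches yields a partial countermodel. The converse is part of
Theorem~\ref{thm:soundness} in Appendix~\ref{app:soundness}.
\end{proof}

A definition is \emph{total} if its well-founded model is two-valued in every
context. It is \emph{stratified} if its defined predicates can be given levels in
$\mathbb N$ such that, in each rule, the level of the head is at least that of
every defined predicate in the body, and greater than that of every defined
predicate occurring negatively in the body.

\begin{theorem}[Cut-Elimination]\label{thm:cut-elimination}
Let $\Phi$ be total or stratified. If $\Phi,\Gamma\vdash\Delta$ has an
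\scinf-proof, then it has a cut-free one.
\end{theorem}

\begin{proof}
The sequent has no countermodel by Theorem~\ref{thm:soundness}. If $\Phi$ is
total, it therefore has no partial countermodel, and Theorem~\ref{thm:cut-free}
applies.

It remains to recall why stratified definitions are total. Suppose that a
well-founded model $\cW$ has unknown domain atoms. Let $k$ be the least level at
which they occur, let $U$ be the set of unknown domain atoms of level $k$, and
put $\fB=\cW[U:\false]$. Take $A\in U$. The defined predicates in the bodies for
$A$ have level at most $k$, so $\varphi_A^{\fB}\neq\unknown$. Those of level $k$
occur only positively, so $\varphi_A^{\fB}\leq\varphi_A^{\cW}$, and
$\varphi_A^{\cW}\neq\true$ by Lemma~\ref{lem:wf}(b). Thus
$\varphi_A^{\fB}=\false$ for all $A\in U$, and $\fB$ refines $\cW$, a
contradiction.
\end{proof}

Some hypothesis on $\Phi$ is necessary. As observed in \cite{V26}, the sequent
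$\{P\leftarrow\lnot P\}\vdash{}$ is provable only with cut. In our terms, it has
a partial countermodel but no countermodel.

\section{Conclusion}\label{sec:conclusion}

We proved the completeness of \scinf{} by comparing each infinite branch of a
search tree with the well-founded model in the context of that branch.
Non-monotonicity is handled by Lemmas~\ref{lem:wf} and~\ref{lem:key}, and cuts are
needed only to exclude three-valued models. We leave two questions for future
work:
\begin{itemize}
\item Theorem~\ref{thm:cut-elimination} is proved semantically. Can it be
obtained by local cut reductions?
\item Does the argument extend to the more general sequents of \cite{VD26}, in
which definitions may occur inside formulae?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BS11}
J.~Brotherston and A.~Simpson.
Sequent calculi for induction and infinite descent.
\emph{Journal of Logic and Computation}, 21(6):1177--1216, 2011.

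\bibitem{DT08}
M.~Denecker and E.~Ternovska.
A logic of nonmonotone inductive definitions.
\emph{ACM Transactions on Computational Logic}, 9(2), 2008.

\bibitem{DV07}
M.~Denecker and J.~Vennekens.
Well-founded semantics and the algebraic theory of non-monotone inductive
definitions.
In \emph{LPNMR 2007}, LNCS 4483, pages 84--96. Springer, 2007.

\bibitem{DV14}
M.~Denecker and J.~Vennekens.
The well-founded semantics is the principle of inductive definition, revisited.
In \emph{KR 2014}. AAAI Press, 2014.

\bibitem{GRW08}
C.~Galanaki, P.~Rondogiannis, and W.~W. Wadge.
An infinite-game semantics for well-founded negation in logic programming.
\emph{Annals of Pure and Applied Logic}, 151(2--3):70--88, 2008.

\bibitem{G87}
J.-Y. Girard.
\emph{Proof Theory and Logical Complexity}, volume~I.
Bibliopolis, 1987.

\bibitem{HD09}
P.~Hou and M.~Denecker.
A deductive system for FO(ID) based on least fixpoint logic.
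In \emph{LPNMR 2009}. Springer, 2009.

\bibitem{LRS97}
N.~Leone, P.~Rullo, and F.~Scarcello.
Disjunctive stable models: Unfounded sets, fixpoint semantics, and computation.
\emph{Information and Computation}, 135(2):69--112, 1997.

\bibitem{M22}
S.~Marynissen.
\emph{Advances in Justification Theory}.
PhD thesis, KU Leuven and Vrije Universiteit Brussel, 2022.

\bibitem{S60}
K.~Sch\"utte.
Syntactical and semantical properties of simple type theory.
\emph{Journal of Symbolic Logic}, 25(4):305--326, 1960.

\bibitem{V26}
R.~Van den Eede.
An infinitary and a cyclic sequent calculus for non-monotone inductive
definitions.
arXiv:2609.26337, 2026.

\bibitem{VD26}
R.~Van den Eede and M.~Denecker.
A sequent calculus for non-monotone inductive definitions.
arXiv:2604.19382, 2026.

\bibitem{GRS91}
A.~Van Gelder, K.~A. Ross, and J.~S. Schlipf.
The well-founded semantics for general logic programs.
\emph{Journal of the ACM}, 38(3):620--650, 1991.

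\end{thebibliography}

\appendix

\section{Soundness Proof}\label{app:soundness}

The following is the descent argument of \cite{BS11,V26}. We include it to record
that only (cut) requires a two-valued model.

\begin{theorem}[Soundness]\label{thm:soundness}
A sequent with an \scinf-proof has no countermodel. A sequent with a cut-free
\scinf-proof has no partial countermodel.
\end{theorem}

\begin{proof}
Suppose that the root of a proof has a partial countermodel $\cW$, which is
two-valued if the proof uses (cut). We may assume that $\cW$ interprets all
symbols in the proof. Fix a terminal well-founded induction
$(\fA_\alpha)_{\alpha\leq\beta}$ ending in $\cW$. The \emph{rank} of a formula
that is true or false in $\cW$ is the least $\alpha$ such that it has this value
in $\fA_\alpha$.

We walk up the proof. At each node we choose a premise, and we may reinterpret
some object symbols, in the same way in all $\fA_\alpha$. We maintain that the
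sequence is a terminal well-founded induction ending in a partial countermodel of
the current sequent. We also ensure that ranks do not increase along trace steps,
and decrease at progression points.
\begin{itemize}
\item The rule is not (ax) or ($=$R), whose conclusions have no partial
countermodel.
\item For (wk) and ($=$L), take the premise and change nothing. In the latter
case, $t$ and $s$ have the same value, so exchanging them affects no value in any
$\fA_\alpha$.
\item For (subst), give $x$ the value of $t$. At every stage, each formula and
each rule body of the premise then has the value that its substitution instance
had before.
\item For (cut), take the premise with the cut formula on the left if it is true
in $\cW$, and the other premise if it is false.
\item For (def~R) and the rules for connectives and quantifiers, let the active
formula have rank $\alpha$. By Lemma~\ref{lem:wf}(a) and Kleene's clauses,
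respectively, some premise has all its left auxiliary formulae true and all its
right auxiliary formulae false in $\fA_\alpha$. For ($\forall$R) and
($\exists$L), this holds once the fresh symbol is interpreted as a suitable
witness. Take that premise.
\item For (case), the active atom has a successor rank $\alpha+1$, and the body
of the corresponding domain atom is true in $\fA_\alpha$. Choose a rule of $\Phi$
and values for $\bar y$ that witness this. The auxiliary formulae of the premise
for that rule are true and have rank at most $\alpha$.
\end{itemize}
In the last two cases, freshness ensures that neither $\Phi$ nor the side
formulae are affected. The walk never ends, so it follows an infinite branch. An
infinitely progressing trace on a tail of that branch gives a non-increasing
sequence of ordinals that decreases infinitely often, which is impossible.
\end{proof}

\end{document}
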